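\documentclass[12pt]{amsart}
\usepackage{times,fullpage}
\usepackage{latexsym,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\sign}{\operatorname{sign}}

\begin{document}

\title{Bounded Chern numbers of algebraic varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
If a rational linear combination of Chern numbers takes only finitely many values on the smooth complex
projective varieties with any given underlying smooth manifold, then it lies in the span of the numbers $\chi_p$,
the Pontryagin numbers and certain twisted signatures. In odd complex dimension $n$ this confines such
combinations to an explicit space of dimension $n$, where the previous bound grew faster than any power of $n$.

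In even dimensions the twisted signatures are Pontryagin numbers, and the condition is necessary and
sufficient. We also determine all complex genera with this finiteness property.
\end{abstract}

\maketitle

\section{Introduction}

Problem~31 of Hirzebruch's 1954 list~\cite{Hir} concerns the topological invariance of Chern numbers of smooth
complex projective varieties. Kotschick~\cite{PNAS,Adv} solved it by showing that the oriented diffeomorphism
invariants are spanned by the Euler and Pontryagin numbers. He went on to ask which linear combinations of Chern
numbers the underlying manifold determines up to finite ambiguity; see~\cite[Section~2]{PNAS}
and~\cite[p.~522]{JTop}. The original problem can be treated with pairs of diffeomorphic varieties. This one
calls for infinitely many algebraic structures on a single manifold, and these are much harder to find.

In this article we construct enough such families to answer Kotschick's question in every dimension $n$, apart from
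a space spanned by $(n-1)/2$ explicit numbers when $n$ is odd. We do not decide what happens for these numbers.
The results are stated in Section~\ref{s:results} and are reduced to a statement about two ideals in the complex
bordism ring in Section~\ref{s:ideals}. The construction occupies Sections~\ref{s:covers} and~\ref{s:bundles}.

\section{Hirzebruch's problem up to finite ambiguity}\label{s:results}

We call a rational linear combination of Chern numbers \emph{bounded} if, for every closed smooth manifold, it takes
only finitely many values on the smooth complex projective varieties diffeomorphic to that manifold.
Two kinds of bounded combinations are known. The Pontryagin numbers are determined by the manifold up to sign.
The numbers $\chi_p=\chi(\Omega^p)$, which are combinations of Chern numbers by the Hirzebruch--Riemann--Roch
theorem~\cite{TMAG}, are integers whose size is controlled by the Betti numbers.

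For a variety $X$ of dimension $n$, let $s_k(X)\in H^{2k}(X;\Q)$ be the sum of the $k$th powers of the Chern roots of
$TX$, and let $L(X)$ be the total Hirzebruch $L$-class. We refer to
$$
\sigma_j(X)=\langle s_j(X)\,L(X),[X]\rangle \ , \qquad 1\leq j\leq n \ ,
$$
as the \emph{twisted signatures}. They vanish unless $j\equiv n \pmod 2$. Our main result is:

\begin{thm}\label{t:main}
In every dimension, a bounded linear combination of Chern numbers is a linear combination of the $\chi_p$,
the Pontryagin numbers and the twisted signatures. It is enough to assume boundedness on simply connected varieties.
\end{thm}

The closest earlier work is that of Schreieder and Tasin~\cite{ST}. They gave the first examples of diffeomorphic
projective varieties with unbounded Chern numbers, found all bounded monomials in the Chern classes for $n\geq 4$,
and settled the question about linear combinations for $n=4$. For larger $n$ they showed that the space of bounded
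combinations has dimension at most
\begin{equation}\label{eq:ST}
\pi(n)-\pi(n-1)+[(n+1)/2] \ ,
\end{equation}
where $\pi(n)$ is the number of partitions of $n$. This grows faster than any power of $n$.
In odd dimensions we obtain a linear bound:

\begin{thm}\label{t:odd}
For odd $n$, every bounded combination lies in the span of the $n$ numbers
$$
\chi_0,\ \chi_1,\ \ldots,\ \chi_{(n-1)/2},\ \sigma_3,\ \sigma_5,\ \ldots,\ \sigma_n \ .
$$
In particular, the space of bounded combinations has dimension between $(n+1)/2$ and $n$.
\end{thm}

This improves on~\eqref{eq:ST} for all odd $n\geq 7$. For $n=21$, for instance, it replaces $176$ by $21$.
For even $n$ the twisted signatures are combinations of Pontryagin numbers, and Theorem~\ref{t:main} becomes:

\begin{thm}\label{t:even}
For even $n$, the bounded combinations are precisely the linear combinations of the $\chi_p$ and the Pontryagin numbers.
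\end{thm}

For multiplicative invariants no case is left over. By a genus we mean a ring homomorphism from the complex bordism
ring to $\C$, and boundedness is defined as before.

\begin{thm}\label{t:genus}
A genus is bounded if and only if it is given in all dimensions by combinations of Pontryagin numbers, or is given in
all dimensions by combinations of the $\chi_p$.
\end{thm}

As in~\cite{Adv,ST}, the proofs take place in the rational complex bordism ring, and the examples are projective
bundles. In~\cite{ST} the source of unboundedness is the first Chern class of a surface, and this is why only
multiples of $[\C P^1]$ are reached there. We need a substitute for that surface for every odd $j$. This is a simply
connected variety $Y$ of dimension $j+1$ whose cohomology ring has automorphisms that fix all Pontryagin classes
and move $s_j(Y)$ off to infinity. Most of our work goes into constructing $Y$.

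\section{Two ideals in the bordism ring}\label{s:ideals}

Let $\Omega=\Omega^U_{\star}\otimes\Q$, graded by complex dimension. Rational combinations of Chern numbers in
dimension $n$ are the linear forms on $\Omega_n$. By the theorem of Milnor and Novikov~\cite{Stong}, any sequence of
elements $\gamma_i\in\Omega_i$ with non-zero characteristic numbers $s_i(\gamma_i)$ is a sequence of polynomial generators.

We take $\gamma_1=[\C P^1]$, $\gamma_2=[\C P^2]$ and
\begin{equation}\label{eq:gamma}
\gamma_i=[\PP(\OO(1,1)\oplus\OO^{i-2})]-[\PP(\OO(0,1)\oplus\OO^{i-2})] \qquad \textrm{for } i\geq 3 \ ,
\end{equation}
where both bundles are over $\C P^1\times\C P^1$. Let $\lambda$ be the class of the non-trivial summand in either bundle,
and let $z$ be the relative hyperplane class. Integration over the fiber sends $z^{i-2+m}$ to $(-\lambda)^m$. It therefore
sends $s_i=(z+\lambda)^i+(i-2)z^i$ to $\frac12 (i-2)(i+1)\lambda^2$, and so $s_i(\gamma_i)=(i-2)(i+1)\neq 0$.

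Consider the ideals
$$
\II=(\gamma_j \mid j \textrm{ odd}) \qquad \textrm{and} \qquad \JJ=(\gamma_i \mid i\geq 3) \ .
$$
The first is generated by all elements of odd degree. It is the kernel of the map to rational oriented bordism, so its
annihilator consists of the combinations of Pontryagin numbers. The genus $\chi_y=\sum_p\chi_py^p$ is multiplicative in
projective bundles, and hence vanishes on $\JJ$. Its values $(1-y)^a(1-y+y^2)^b$ on the monomials $\gamma_1^a\gamma_2^b$
of a fixed degree are linearly independent. Thus the annihilator of $\JJ$ is spanned by the $\chi_p$. These two
descriptions go back to~\cite{PNAS,Adv}.

All our results follow from the next one.

\begin{thm}\label{t:ideal}
A linear combination of Chern numbers that is bounded on simply connected varieties vanishes on the product ideal $\II\JJ$.
\end{thm}

\begin{proof}[Proof of Theorems~\ref{t:main}--\ref{t:genus}, assuming Theorem~\ref{t:ideal}]
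The annihilator of $\II\cap\JJ$ is spanned by the Pontryagin numbers and the $\chi_p$. A monomial in the $\gamma_i$ lies in
$\II\cap\JJ$ if it has a factor of odd degree and a factor of degree at least $3$. It lies in $\II\JJ$ if these can be
taken to be two different factors. Therefore $(\II\cap\JJ)/\II\JJ$ has as a basis the monomials $\gamma_k\gamma_2^b$ with
$k\geq 3$ odd.

Since $s_j$ is additive and $L$ is multiplicative, we have
\begin{equation}\label{eq:derivation}
\sigma_j(\alpha\alpha')=\sigma_j(\alpha)\sign(\alpha')+\sign(\alpha)\,\sigma_j(\alpha') \ .
\end{equation}
The signature vanishes on both $\II$ and $\JJ$, so $\sigma_j$ vanishes on $\II\JJ$. For odd $k$ we also get
$\sigma_j(\gamma_k\gamma_2^b)=\sigma_j(\gamma_k)$, which is zero for $j>k$ and non-zero for $j=k$. Hence the $\sigma_j$
with $j\geq 3$ odd span the dual of $(\II\cap\JJ)/\II\JJ$ in each degree. After subtracting a combination of them, any linear
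form vanishing on $\II\JJ$ vanishes on $\II\cap\JJ$. This proves Theorems~\ref{t:main} and~\ref{t:even}, and, in view of
$\chi_p=(-1)^n\chi_{n-p}$, also Theorem~\ref{t:odd}.

Composing a bounded genus with $\Q$-linear maps $\C\to\Q$, we see that it vanishes on $\II\JJ$. Its kernel is a prime
ideal, and so contains $\II$ or $\JJ$. This proves Theorem~\ref{t:genus}, the converse being clear.
\end{proof}

\section{Branched coverings and their characteristic classes}\label{s:covers}

From now on cohomology has rational coefficients unless others are indicated.

A cyclic covering of degree $m$, branched along a smooth divisor in the class $m\lambda$, adds $(1-m^k)\lambda^k$ to $s_k$.
The coefficient is always negative, whereas we need to be able to add terms of either sign. The next proposition does this.
It is in the spirit of the surfaces of positive signature obtained as Galois closures by Miyaoka~\cite{Miy} and by
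Moishezon and Teicher~\cite{MT}.

Let $B$ be a smooth projective variety, $G$ a finite group and $t$ a positive integer. By a \emph{$(G,t)$-covering} of $B$ we mean
a smooth projective $G$-variety $M$ of pure dimension, possibly disconnected, with quotient map $\mu\colon M\to M/G=B$, that has
the following two properties. The action is free over the complement of a divisor $R\subset B$ with at most $t$ irreducible
components, and the stabilizers over the general point of each component have order $2$.

\begin{prop}\label{p:signs}
For every $b\geq 2$ there are integers $c_-<0<c_+$ with the following property. Given $c_1,\ldots,c_t\in\{c_-,c_+\}$, there is a
finite group $G$ such that every smooth projective variety $B$ of dimension $b$, with any very ample classes
$\lambda_1,\ldots,\lambda_t$, has a $(G,t)$-covering $\mu\colon M\to B$ with
$$
s_k(M)=\mu^*\Big(s_k(B)+\sum_{i=1}^t c_i\lambda_i^k\Big) \qquad \textrm{for all } k\geq 2 \ .
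$$
\end{prop}

\begin{proof}
Put $a=2b+2$. Let $C$ be a smooth plane curve of degree $e$ and genus $g$, and let $d=ae$. The linear system
$P=|\OO_C(a)|$ is a projective space of dimension at least $a$ in the symmetric product $C^{(d)}$.
We shall use the fact that any effective divisor on $C$ of degree at most $a+1$ imposes independent conditions on $P$.

Let $P^\circ\subset P$ be the open set of divisors $\Delta$ with $\deg(\Delta-\Delta_{\rm red})\leq b$. A divisor outside $P^\circ$
contains $\Delta'+\Delta'_{\rm red}$ for some effective $\Delta'$ of degree $b+1$. If the support of $\Delta'$ has $m$ points, then
$\Delta'$ depends on $m$ parameters, and containing $\Delta'+\Delta'_{\rm red}$ amounts to $b+1+m$ independent conditions.
So $P\setminus P^\circ$ has codimension at least $b+1$.

The tangent space of $C^{(d)}$ at $\Delta$ is $H^0(\OO(\Delta)/\OO)$, and that of $P$ is the image of $H^0(\OO(\Delta))$.
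At any point over $\Delta$, the differential of $C^d\to C^{(d)}$ has image $H^0(\OO(\Delta_{\rm red})/\OO)$.
For $\Delta\in P^\circ$ the map $H^0(\OO(\Delta))\to H^0(\OO(\Delta)/\OO(\Delta_{\rm red}))$ is onto. Thus $P^\circ$ is transverse to
$C^d\to C^{(d)}$, and its preimage in $C^d$ is smooth.

The tangent bundle of $C^{(d)}$ is the direct image of $\OO(\mathcal{D})/\OO$, where $\mathcal{D}$ is the universal
divisor; see~\cite[Chapter~IV, \S 2]{ACGH}. Over $P$ we have $\OO(\mathcal{D})=\OO_C(a)\boxtimes\OO_P(1)$, so that, in $K$-theory,
\begin{equation}\label{eq:sym}
TC^{(d)}|_P=(d+1-g)\,\OO_P(1)+(g-1)\,\OO_P \ .
\end{equation}
The number $g-1-d=\frac12 e(e-3-2a)$ is negative for $e=1$ and positive for $e=2a+4$. These two values are $c_-$ and $c_+$.

For each $i$ choose a curve $C_i$ as above with $g_i-1-d_i=c_i$, and let $G$ be the product of the symmetric groups on
$d_1,\ldots,d_t$ letters. Given $B$ and the $\lambda_i$, choose finite morphisms $B\to P_i$ that pull back the hyperplane class to
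$\lambda_i$, and compose them with general projective transformations. By Kleiman's transversality theorem~\cite{Kl}, the
map $B\to\prod P_i$ has image in $\prod P_i^\circ$, and the fiber product
$$
M=B\times_{\prod C_i^{(d_i)}}\prod C_i^{d_i}
$$
is transverse, hence smooth of dimension $b$. We have $M/G=B$ and, suppressing pullbacks,
$TM=TB+\sum_i (TC_i^{d_i}-TC_i^{(d_i)})$. On a product of curves $s_k$ vanishes for $k\geq 2$, so the formula for $s_k(M)$
follows from~\eqref{eq:sym}.

The action is free outside the loci $R_i\subset B$ over which the divisor on $C_i$ is not reduced. The variety
$I_i=\{(x,\Delta)\in C_i\times P_i \mid \Delta\geq 2x\}$ is a projective bundle over $C_i$, and maps finitely onto a
hypersurface in $P_i$. The fiber product $B\times_{P_i}I_i$ is smooth of dimension $b-1$ by Kleiman's theorem. It is connected by the
Fulton--Hansen theorem~\cite{FH}, because $\dim B+\dim I_i>\dim P_i$. Its image $R_i$ is therefore an irreducible divisor.
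Finally, a stabilizer over a general point of $R_i$ is non-trivial, cyclic, and a product of symmetric groups. So it has order $2$.
\end{proof}

The covering $M$ has a great deal of cohomology that does not come from $B$, and we cannot expect automorphisms of $H^*(B)$ to
extend to it. We now get rid of this cohomology. The price is a correction to the characteristic classes, and it is essential
that this correction does not depend on the degree of the branch divisor. The method of taking a complete intersection that misses the fixed
points in a quotient comes from Godeaux and Serre~\cite{Serre}, and was used for stacks by Kresch and Vistoli~\cite{KV}.
We insert a blowup to make the result simply connected.

\begin{prop}\label{p:hide}
For every non-trivial finite group $G$ and all $t\geq 1$, $b\geq 2$, there are positive integers $r$ and $D$ with the following property.
Let $B$ be a simply connected smooth projective variety of dimension $b$ with a very ample class $h$. Let
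$\mu\colon M\to B$ be a $(G,t)$-covering, and write $s_k(M)=\mu^*\tau_k$. Then there are a simply connected smooth projective variety
$Y$ and a generically finite surjective morphism $\rho\colon Y\to B$ such that the kernel $K$ of $\rho_*\colon H^*(Y)\to H^*(B)$ satisfies
\begin{enumerate}
\item[(a)] $\rho^*H^{>0}(B)\cdot K=0$, and
\item[(b)] $s_k(Y)\equiv\rho^*\big(\tau_k+r(1-D^k)h^k\big) \pmod K$ \ for $0<k<b$.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{The constants.}
Let $V$ be the sum of $b+1$ copies of the regular representation of $G$, and put $r=\dim V$. The fixed subspace of
any $g\neq 1$ has codimension at least $b+1$.

The ring $\C[V]^G$ is generated in degrees at most $|G|$. Put $l=|G|!$ and $d=|G|\cdot l$. For any number of additional variables $z_i$ of degree
one, the $d$th Veronese subring of $\C[V]^G[z_0,\ldots,z_m]$ is generated by the forms of degree $d$. Indeed, in a monomial in the generators
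one can collect factors of equal degree into groups of total degree $l$, leaving a remainder of degree less than $d$.
So a monomial of degree at least $2d$ has a factor of degree $d$. We set $D=(t+1)d$.

\smallskip
\emph{The ambient variety.}
Embed $B$ in $\C P^m$ by a line bundle $\OO_B(1)$ of class $h$. Let $Q$ be the quotient by $G$ of the linear join of $\PP(V)$ and $B$, where
$G$ acts on $V$ only. Then $Q$ is the disjoint union of $Q_\infty=\PP(V)/G$ and $N/G$, where $N$ is the total space of $V\otimes\OO_B(1)$.
The invariant forms of degree $d$ embed $Q$ in a projective space, and on $N/G$ the hyperplane bundle is the pullback of $\OO_B(d)$.

Let $G$ act diagonally on $T=M\times_BN$. Let $\Sigma\subset T$ be the set of pairs $(y,v)$ in which $v$ has non-trivial stabilizer.
It has codimension at least $b+1$, and $U^\circ=(T\setminus\Sigma)/G$ is smooth of dimension $b+r$. Over $B\setminus R$, the variety $U^\circ$ is a
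fiber bundle with fiber $V\setminus\bigcup_{g\neq 1}V^g$, which is simply connected. In particular $U^\circ$ is irreducible. Moreover,
\begin{equation}\label{eq:U}
H^i(U^\circ)=H^i(T)^G=H^i(B) \qquad \textrm{for } i\leq 2b \ .
\end{equation}

On each component $R_i$ of $R$ choose a general point $x_i$, and a point $y_i\in M$ over it, with stabilizer $\{1,g_i\}$. Choose $v_i\in N$
over $x_i$ with the same stabilizer, which is possible in the regular representation. Let $p_i\in N/G$ be the image of $v_i$, and let
$\widehat Q$ be the blowup of $Q$ at the points $p_i$. There are at most $t$ of them, so the hypersurfaces of degree $t+1$ through them define a
projective embedding of $\widehat Q$. Let $Z$ be the normalization of $\widehat Q$ in the function field of $U^\circ$. It is projective and finite
over $\widehat Q$. Away from $Q_\infty$ and the $p_i$ it coincides with $T/G$, and so it contains $U^\circ$ as an open subset.

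We need to describe $Z$ over $p_i$. Up to the action of $G$, a point of $T$ over $p_i$ is of the form $(y,v_i)$. Trivialize $\OO_B(1)$ near $x_i$.
Near $y$, the map $\mu$ squares one coordinate $w_0$ and preserves the others. Let $w_1,\ldots,w_c$ be linear coordinates on the $(-1)$-eigenspace
of $g_i$ in $V$, so that $c\geq b+1$. Let $u$ stand for the remaining $b+r-c-1$ coordinates on $T$, centered at $(y,v_i)$. These come from $B$ and
from $V^{g_i}$. The maximal ideal of $p_i$ pulls back to
$$
(u)+(w_0^2)+(w_1,\ldots,w_c)^2 \ ,
$$
which has the same integral closure as $(u)+(w_0,\ldots,w_c)^2$. The normalized blowup of this ideal is the weighted blowup with weight $2$
on the $u$ and weight $1$ on the $w$. For each $\alpha$ it has a smooth chart with coordinates
$$
w_\alpha \ , \qquad w_\beta/w_\alpha \quad (\beta\neq\alpha) \ , \qquad u/w_\alpha^2 \ .
$$
These charts cover the exceptional divisor except for a subset of dimension $b+r-c-2<r$.

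Locally $Z$ is the quotient of this blowup by the stabilizer of $(y,v_i)$, which is trivial or equal to $\{1,g_i\}$. In the second case $g_i$ changes the
signs of all the $w$ and fixes the $u$. It then acts on each chart as a reflection, and the quotient is smooth, with $w_\alpha^2$ in place of
$w_\alpha$ as a coordinate. We conclude that there is a smooth open subset $U\subset Z$ with $\dim(Z\setminus U)<r$ that consists of
$U^\circ$ and of points lying over the $p_i$. It comes with a morphism to $B$.

\smallskip
\emph{The fundamental group.}
The part of $U$ over $B\setminus R$ is Zariski open and has the same fundamental group as $B\setminus R$. Hence $\pi_1(B\setminus R)$ surjects onto
$\pi_1(U)$. As $B$ is simply connected, $\pi_1(B\setminus R)$ is normally generated by meridians of the $R_i$. Consider the chart with $\alpha=0$ at the point
$(y_i,v_i)$. There $w_0^2$ is a coordinate on $U$ defining the exceptional divisor, and it is also the pullback of a local equation of $R_i$.
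The boundary of a small disk transverse to the exceptional divisor at a general point therefore projects to a meridian of $R_i$. So all meridians
die in $\pi_1(U)$, and $U$ is simply connected.

\smallskip
\emph{The variety $Y$.}
Let $Y\subset Z$ be the preimage of a general linear section of $\widehat Q$ of codimension $r$. It misses $Z\setminus U$, and by Bertini's theorem it
is a smooth projective variety of dimension $b$. We apply the Lefschetz theorem of Goresky and MacPherson~\cite[Part~II, 1.2]{GM}. This says that
if a smooth connected variety of dimension $b+r$ maps to a projective space with finite fibers, then the inclusion of the preimage of a general linear
subspace of codimension $r$ is bijective on $\pi_i$ for $i<b$ and surjective on $\pi_b$. Thus $Y$ is connected and simply connected, and
$H^i(U)=H^i(Y)$ for $i<b$.

Let $\rho\colon Y\to B$ be the projection, and let $Y^\circ\subset U^\circ$ be the complement in $Y$ of the fibers over the $x_i$. The fibers of $T/G\to B$ are
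affine, so $\rho$ has finite fibers on $Y^\circ$. Hence $\rho$ is generically finite and surjective, and
$$
H^*(Y)=\rho^*H^*(B)\oplus K
$$
is a decomposition of $H^*(B)$-modules, orthogonal for the Poincar\'e pairing.

Let $A$ be the kernel of the restriction $H^*(Y)\to H^*(Y^\circ)$. Its elements are supported over finitely many points of $B$. They are therefore
annihilated by $\rho^*H^{>0}(B)$, and those of degree less than $2b$ lie in $K$. By~\eqref{eq:U} and the Lefschetz theorem, every class of degree less
than $b$ lies in $\rho^*H^*(B)+A$. So $K$ and $A$ agree in these degrees, and (a) holds there. If $\kappa\in K$ has degree at least $b$ and
$\omega\in H^{>0}(B)$, then $\rho^*\omega\cdot\kappa\in K$ has degree greater than $b$. By the case already treated it pairs to zero with the elements of $K$
of complementary degree, and so it vanishes. This proves~(a).

The pullback of $TU^\circ$ to $T\setminus\Sigma$ is $TM+r\,\OO_B(1)$ in $K$-theory, and the normal bundle of $Y^\circ$ in $U^\circ$ is the pullback of
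$\OO_B(D)^{\oplus r}$. The two sides of (b) thus differ by an element of $A$ of degree less than $2b$. This proves~(b).
\end{proof}

\section{Projective bundles with unbounded Chern numbers}\label{s:bundles}

Let $S$ be the blowup of $\C P^1\times\C P^1$ at one point. Let $f_1$, $f_2$ be the classes of the two rulings and $e$ the exceptional class.
For $q\in\Z$ the formulas
$$
f_1\longmapsto f_1 \ , \qquad e\longmapsto e+2qf_1 \ , \qquad f_2\longmapsto \beta_q=f_2+2qe+2q^2f_1
$$
define an isometry of $H^2(S;\Z)$, and so a ring automorphism $u_q$ of $H^*(S)$ that is the identity in degrees $0$ and $4$.
We have $u_qu_{q'}=u_{q+q'}$ and $\beta_q^2=0$. Each $\beta_q$ is the class of a holomorphic line bundle.
The anticanonical class $\ell=2f_1+2f_2-e$ is very ample.

\begin{prop}\label{p:Y}
For every odd $j\geq 1$ there are a simply connected smooth projective variety $Y$ of dimension $j+1$, a morphism $Y\to S$ and an integer $q_0>0$
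with the following properties, in which classes on $S$ are identified with their pullbacks.
\begin{enumerate}
\item[(a)] For every $q\in q_0\Z$ there is an automorphism of the graded ring $H^*(Y;\Z)$ that takes $\beta_0$ to $\beta_q$ and fixes the rational
Pontryagin classes.
\item[(b)] $\langle s_j(Y)f_1,[Y]\rangle\neq 0$.
\end{enumerate}
\end{prop}

\begin{proof}
For $j=1$ take $Y=S$. For $j\geq 3$ put $B=S\times\C P^{j-1}$ and $b=j+1$, and let $x$ be the hyperplane class of the second factor.
We apply Proposition~\ref{p:signs} with $t=2(j-1)$, to the coefficients $c_\pm$ and the classes
$$
\lambda_{\nu,\pm}=a_{\nu,\pm}\,\ell+\nu x \ , \qquad \nu=1,\ldots,j-1 \ .
$$
To the resulting covering we apply Proposition~\ref{p:hide} with $h=a_0\ell+x$. Here $a_0$ and the $a_{\nu,\pm}$ are positive integers to be chosen.
The group $G$, and with it $r$ and $D$, does not depend on this choice.

Let $2\leq k\leq j$. Modulo $K$, the class $s_k(Y)$ is the pullback of
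$$
s_k(B)+\sum_{\nu,\pm}c_\pm\lambda_{\nu,\pm}^k+r(1-D^k)h^k \ .
$$
The K\"unneth component of this in $H^2(S)\otimes H^{2k-2}(\C P^{j-1})$ is $k\,m_k\,\ell x^{k-1}$, where
$$
m_k=\sum_{\nu=1}^{j-1}(c_+a_{\nu,+}+c_-a_{\nu,-})\,\nu^{k-1}+r(1-D^k)\,a_0 \ .
$$
The square matrix $(\nu^{k-1})$ is invertible. Since $c_+$ and $c_-$ have opposite signs, every rational number is a combination of them with positive
rational coefficients. So for $a_0=1$ there are positive rational $a_{\nu,\pm}$ with
$$
m_2=\cdots=m_{j-1}=0 \qquad \textrm{and} \qquad m_j\neq 0 \ .
$$
These conditions are homogeneous in $a_0$ and the $a_{\nu,\pm}$, so we may clear denominators. This fixes our choice. Now
$\langle s_j(Y)f_1,[Y]\rangle=\deg(\rho)\,j\,m_j\,(\ell\cdot f_1)\neq 0$, which is~(b).

Define a linear automorphism $U_q$ of $H^*(Y)$ to be $u_q\otimes{\rm id}$ on $\rho^*H^*(B)$ and the identity on $K$. By part (a) of
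Proposition~\ref{p:hide}, the component in $H^*(B)$ of a product of two elements of $K$ is annihilated by $H^{>0}(B)$. It therefore has top degree, and
is fixed by $U_q$. It follows that $U_q$ is a ring automorphism. It fixes $s_k(Y)$ for $2\leq k<j$ because $m_k=0$, and it fixes $s_{j+1}(Y)$, which has top
degree. As $j$ is odd, it fixes $s_k(Y)$ for all even $k$, and hence all rational Pontryagin classes.

It remains to lift $U_q$ to $H=H^*(Y;\Z)$. Let $\tau$ be the order of the torsion subgroup of $H$. Then $\tau H$ is an ideal that injects into $H^*(Y)$.
The map $U_q-{\rm id}$ is a polynomial in $q$ without constant term. So there is a $q_0$ such that, for $q\in q_0\Z$, it takes the image of $H$ into the image
of $\tau H$, and thereby defines an additive map $\delta_q\colon H\to\tau H$. Put $\widetilde U_q={\rm id}+\delta_q$. The elements
$\widetilde U_q(vv')-\widetilde U_q(v)\widetilde U_q(v')$ and $\widetilde U_{-q}\widetilde U_q(v)-v$ lie in $\tau H$ and vanish rationally, so they are zero. Thus
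$\widetilde U_q$ is a ring automorphism. It takes $\beta_0$ to $\beta_q$ because $H^2(Y;\Z)$ is torsion-free.
\end{proof}

To pass from cohomology rings to manifolds we use Sullivan's finiteness theorem~\cite[Theorem~12.5]{Sul}. It says that simply connected compact K\"ahler
manifolds of complex dimension at least $3$, with given integral cohomology ring and given rational Pontryagin classes, fall into finitely many
diffeomorphism types.

\begin{proof}[Proof of Theorem~\ref{t:ideal}]
Fix an odd $j$ and an $i\geq 3$, and let $Y$ be as in Proposition~\ref{p:Y}. Let $\xi$ be the class of a point in $\C P^1$. Following the pattern
of~\cite{ST}, consider the projective bundles
$$
X_q=\PP(\OO(\beta_q+\xi)\oplus\OO^{i-2})\longrightarrow Y\times\C P^1 \ , \qquad q\in q_0\Z \ .
$$
They are simply connected smooth projective varieties of dimension $i+j$, with
\begin{align*}
H^*(X_q;\Z)&=H^*(Y;\Z)[\xi,z]\,/\,\big(\xi^2,\ z^{i-2}(z+\beta_q+\xi)\big) \ , \\
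s_k(X_q)&=s_k(Y\times\C P^1)+(z+\beta_q+\xi)^k+(i-2)z^k \ .
\end{align*}
By part (a) of Proposition~\ref{p:Y}, these rings are isomorphic by isomorphisms that preserve the rational Pontryagin classes. If $W$ is any product of
projective spaces, possibly a point, Sullivan's theorem shows that the varieties $X_q\times W$ represent only finitely many diffeomorphism types.

Next we compute the bordism class of $X_q$. Let $\varphi\colon\Omega\to\Q$ be a ring homomorphism, and let $\Phi$ be the corresponding multiplicative
characteristic class. For a bundle $\PP(\OO(\lambda)\oplus\OO^{i-2})$, the fiber integral of $\Phi$ of the relative tangent bundle is a universal power series
$F(\lambda)$. Since $\beta_q^2=0$, we have $F(\beta_q+\xi)=F(\xi)+\beta_qF'(\xi)$, and so
$$
\varphi(X_q)=\varphi(Y)\int_{\C P^1}\Phi(\C P^1)F(\xi)+\int_Y\Phi(Y)\beta_q\cdot\int_{\C P^1}\Phi(\C P^1)F'(\xi) \ .
$$
The same computation for the two bundles in~\eqref{eq:gamma} shows that the last integral is $\varphi(\gamma_i)$. Let $Y_q\subset Y$ be a stably almost
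complex submanifold dual to $\beta_q$. Because $\beta_q^2=0$, its Chern numbers are $\langle c_I(Y)\beta_q,[Y]\rangle$, and the integral over $Y$ is
$\varphi(Y_q)$. The homomorphisms $\varphi$ separate the elements of the polynomial ring $\Omega$, and therefore
\begin{equation}\label{eq:class}
[X_q]-[X_0]=([Y_q]-[Y_0])\cdot\gamma_i \ .
\end{equation}

The class $[Y_q]\in\Omega_j$ is a polynomial of degree at most two in $q$. Let $\eta_j$ be the coefficient of $q^2$. By part (b) of Proposition~\ref{p:Y},
$$
s_j(\eta_j)=2\,\langle s_j(Y)f_1,[Y]\rangle\neq 0 \ .
$$
So the $\eta_j$ can replace the $\gamma_j$ of odd degree as polynomial generators of $\Omega$, and they generate $\II$.

Now let $f$ be a linear combination of Chern numbers in dimension $n$ that is bounded on simply connected varieties, and suppose $i+j+\dim W=n$.
By~\eqref{eq:class}, $f(X_q\times W)$ is a polynomial in $q$. It takes only finitely many values on $q_0\Z$, so it is constant. Its quadratic coefficient
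$f(\eta_j\gamma_i[W])$ therefore vanishes. The products of projective spaces span $\Omega$, so the elements $\eta_j\gamma_i[W]$ span $\II\JJ$.
This proves the theorem.
\end{proof}

We have left open whether, for odd $n$, a non-zero combination of $\sigma_3,\sigma_5,\ldots,\sigma_n$ can be bounded. In particular our results say nothing
about threefolds, or about the Thom--Milnor number $\sigma_n=s_n$ in odd dimensions. By~\eqref{eq:derivation} and~\eqref{eq:class} the twisted signatures
are constant on all the families constructed here, so proving them unbounded would require examples of a different kind.

\end{document}
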